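\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Deep Robust Memorization of Separated Data:\\
Square-Root Size Bounds with Polynomial Prefactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many parameters a ReLU network needs to return the correct label on a ball of radius $\rho$ around each of $n$ points in $\R^d$, when points with different labels are at distance at least $2$. For $\rho=0$ the answer grows like $\sqrt n$, but for fixed $\rho>0$ all earlier constructions have size at least linear in $n$. Let $\kappa=1+\rho^2\min\{n,d\}$. For all $n$, $d$ and $\rho\le1/2$, we show that the optimal size is $\kappa d+\sqrt{\kappa n}$ up to logarithmic factors, provided that either an arbitrarily small part of each ball is exempted or threshold units are allowed. For pure ReLU networks with no exempted points, we show that the optimal size lies between $\kappa(d+\sqrt n)$ and $\kappa(d+\kappa\sqrt n)$, again up to logarithmic factors. Thus the order in $n$ remains $\sqrt n$, with a prefactor polynomial in the dimension. When all points are separated from each other, the latter bounds hold for every fixed $\rho<1$. Our main tool is a simultaneous form of bit extraction: a network with about $\sqrt n$ parameters can answer $\sqrt n$ queries to a table with $n$ entries.
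\end{abstract}

\section{Introduction}
Consider a labeled data set $(x_1,y_1),\ldots,(x_n,y_n)$ with $x_i\in\R^d$, scaled so that points with different labels are at Euclidean distance at least $2$. The robust memorization problem asks for a small neural network $f$ such that
\begin{equation}\label{goal}
f(x)=y_i\quad\text{whenever }\|x-x_i\|\le\rho,\qquad i=1,\ldots,n,
\end{equation}
where $\rho\in(0,1)$ is the robustness radius. The least size of such a network is the capacity needed to bring the adversarial training error to zero.

The case $\rho=0$ is well understood. Vardi, Yehudai and Shamir (2022) showed that $d+\sqrt n$ parameters suffice up to logarithmic factors, which matches the VC dimension bound of Goldberg and Jerrum (1995). Yang and Yang (2026) describe the trade-off between width and depth in this case.

Much less is known for $\rho>0$. Li et al.\ (2022) constructed networks with about $nd$ nonzero parameters for $\rho<1/2$. They also proved a lower bound of order $\sqrt{nd}$ for large radii, and asked whether it can be attained. Yu, Gao and Zhang (2024) and Egosi, Yehudai and Shamir (2025) gave further constructions. The best bounds so far are due to Kim, Moon and Yun (2025), who obtain size about $\sqrt n$ for $\rho\le1/(5n\sqrt d)$. Their bound grows with $\rho$ and is linear in $n$ once $\rho$ is of order $1/\sqrt d$. For a fixed radius, therefore, even the exponent of $n$ has been known only to lie between $1/2$ and $1$.

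We approach the problem with the method that Jiao, Shen, Lin and Huang (2023) developed for regression on a neighborhood of a low-dimensional manifold. They project the input at random, discretize the projection outside a thin region, and retrieve local information by bit extraction. The thin region can be removed afterwards by taking medians. This yields error bounds with polynomial prefactors. The union of the balls in (\ref{goal}) is a neighborhood of a zero-dimensional manifold, but it is too thick for their argument. One projection makes the balls overlap, and each ball meets too many grid cells to be tabulated. We use many projections, make many table queries for each, and show that all the queries can share the cost of bit extraction.

Write $\kappa=1+\rho^2\min\{n,d\}$. Up to logarithmic factors, we obtain the following results.
\begin{enumerate}[(i)]
\item For $\rho\le1/2$ and all $n$ and $d$, the optimal size is $\kappa d+\sqrt{\kappa n}$ if (\ref{goal}) may fail on an arbitrarily small fraction of each ball. This is the relaxed notion of Kim, Moon and Yun (2025). The same size is optimal for (\ref{goal}) itself if threshold units are allowed.
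\item For pure ReLU networks satisfying (\ref{goal}) at every point, the optimal size is between $\kappa(d+\sqrt n)$ and $\kappa(d+\kappa\sqrt n)$. Hence the exponent of $n$ is $1/2$. This holds for $\rho\le1/2$, and for every fixed $\rho<1$ if all the points are separated.
\item A narrow ReLU network of depth $Kt+\sqrt{Kn}$ can answer $t$ queries to each of $K$ tables with $n$ entries. Ordinary bit extraction spends $\sqrt n$ parameters on every query.
\end{enumerate}

Section \ref{prelim} fixes the setting, and Section \ref{basic} presents the three components of the construction. Section \ref{bounds} gives the optimal size with an arbitrarily small error, and Section \ref{uniform} treats zero error. Section \ref{related} compares our work with earlier results, and Section \ref{concl} lists what remains open. All proofs are in the appendix.

\section{Preliminaries}\label{prelim}
In this section we define robust memorization and the size of a network.

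\subsection{Robust memorization}
Throughout, $n\ge2$, $y_i\in\{1,\ldots,n\}$ and $\|x_i\|\le\Delta$ for some $\Delta\ge2n$. When there are two classes we write the labels as $\pm1$. Let $\B(x,r)$ be the closed Euclidean ball, and put
\[
\kappa=1+\rho^2\min\{n,d\},\qquad \Lambda=\log(nd\Delta).
\]

\begin{definition}
A function $f$ memorizes the data \emph{with error $\eta$} if, for every $i$, it equals $y_i$ on at least a fraction $1-\eta$ of the volume of $\B(x_i,\rho)$. It memorizes the data \emph{uniformly} if (\ref{goal}) holds.
\end{definition}

Our upper bounds hold under either of two assumptions, each of which comes with an exponent $\gamma\le1/2$.

\begin{assumption}[Separated classes]\label{A1}
$\|x_i-x_j\|\ge2$ whenever $y_i\ne y_j$, and $0<\rho\le\rho_0=1/2$. In this case $\gamma=1/3$.
\end{assumption}

\begin{assumption}[Separated points]\label{A2}
$\|x_i-x_j\|\ge2$ whenever $i\ne j$, and $0<\rho\le\rho_0$ for a fixed $\rho_0\in[1/2,1)$. In this case $\gamma$ is any fixed number in $(\rho_0^2/2,1/2]$.
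\end{assumption}

The letters $c,C$ denote positive constants that depend at most on $\rho_0$ and $\gamma$, and $\tO(a)$ denotes a quantity bounded by $C\Lambda^Ca$. Some dependence on $\Delta$ is unavoidable, because exponentially large $\Delta$ forces a linear number of parameters even for $\rho=0$ (Siegel, 2023b).

\subsection{ReLU feedforward neural networks}
A ReLU network of depth $\mathcal D$ is a function
\[
f=\mathcal L_{\mathcal D}\circ\sigma\circ\mathcal L_{\mathcal D-1}\circ\cdots\circ\sigma\circ\mathcal L_0,
\]
where the maps $\mathcal L_i:\R^{p_i}\to\R^{p_{i+1}}$ are affine and $\sigma(t)=\max\{t,0\}$ acts on each coordinate. Its width is $\max\{p_1,\ldots,p_{\mathcal D}\}$ and its \emph{size} is $\cS=\sum_ip_{i+1}(p_i+1)$. Zero entries are counted, as in Jiao et al.\ (2023) and Kim, Moon and Yun (2025). A \emph{threshold unit} is a neuron with activation $1\{t\ge0\}$ in place of $\sigma$.

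The \emph{code} of a binary string $s_1s_2\ldots$ is the number $\sum_is_i2^{-i}$. All our strings have a fixed format, so they are determined by their codes. By a \emph{machine} we mean a fixed multitape Turing machine supplied with an advice string, which may depend on the data set but not on the input of the network. A machine that runs for $T$ steps can be simulated on codes by a ReLU network of constant width and depth $O(T)$; see Lemma \ref{tm}.

\section{Basic size analysis}\label{basic}
In this section we reduce the problem to $O(\kappa)$ problems in dimension $O(\log n)$, reduce each of these to table queries, and answer all the queries together.

Under Assumption \ref{A1} let $\eps=1/400$ and $\tau=2.8$. Under Assumption \ref{A2} let $\tau=1$, and fix $\eps\in(0,1/400]$ with $(\rho_0+8\eps)^2<2\gamma$. In both cases
\begin{equation}\label{r0}
r_0:=\rho_0+8\eps<1\quad\text{and}\quad(1+\tau)r_0<2.
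\end{equation}
Let $m=\lceil C_0\log n\rceil$, where the constant $C_0$ is so large that $m\ge\eps^{-2}$ and $n^2e^{-m\eps^2/12}\le\eps$. We use the grid
\[
\Gamma=\big(m^{-1}\mathbb Z\cap[-R,R]\big)^m,\qquad R=\lceil5d\Delta\rceil .
\]
Note that $\log|\Gamma|=\tO(1)$, and that changing each coordinate by at most $1/m$ moves a vector by at most $\eps$.

\subsection{Random projections}
A perturbation can be very large under one projection. The first lemma shows that its average length under $O(\kappa)$ projections is controlled.

\begin{lemma}\label{proj}
There are $K\le16\kappa$ matrices $B_k\in\R^{m\times d}$, with nonzero rows of norm at most $2\sqrt d$, such that
\begin{enumerate}[(a)]
\item $K^{-1}\sum_k\|B_kv\|\le(1+3\eps)\rho_0$ whenever $\|v\|\le\rho$;
\item for all but at most $\eps K$ indices $k$, we have $\|B_k(x_i-x_j)\|\ge(1+\eps)\|x_i-x_j\|$ for all $i,j$.
\end{enumerate}
If we allow $K\le16(1+\rho^2d)$, the map $x\mapsto(B_kx)_k$ can be taken to be a product of $O(\Lambda)$ matrices with $\tO(d)$ nonzero entries in total.
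\end{lemma}

\subsection{Search in low dimension}
A \emph{table} is a finite set of distinct keys, each with a value. A table of all grid points near the data would have $n^C$ entries. The next lemma replaces it by tables with $n$ entries, at the price of $n^\gamma$ queries.

\begin{lemma}\label{search}
Let $u_1,\ldots,u_n\in\Gamma$. In the case of Assumption \ref{A2}, suppose that their pairwise distances are at least $2$. There are $\tO(1)$ tables, each with at most $n$ entries, keys of $\tO(1)$ bits and values in $\{1,\ldots,n\}$, with the following properties.
\begin{enumerate}[(a)]
\item Given $q\in\Gamma$, a machine computes a list of $O(n^\gamma)$ keys for each table. Its running time and advice length are $\tO(n^\gamma)$.
\item If $r=\min_i\|q-u_i\|\le r_0$, then some listed key occurs in its table with a value $j$ such that $\|q-u_j\|\le\tau r$.
\end{enumerate}
\end{lemma}

\subsection{Simultaneous bit extraction}
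Answering these queries one at a time by bit extraction would take $n^{1/2+\gamma}$ parameters for each projection. The following theorem replaces the product of $\sqrt n$ and $n^\gamma$ by a sum.

\begin{theorem}\label{lookup}
Consider $K$ tables, each with at most $n$ entries, whose keys and values have $w$ bits. For each table fix at most $2^w$ admissible lists, each of at most $t$ keys, where $t\ge1$. Put $\omega=w+\log(Knt)$. There is a ReLU network of width $O(\omega)$ and depth
\[
O\big((Kt+\sqrt{Kn})\,\omega^{C}\big)
\]
that maps the code of any $K$ admissible lists, one for each table, to the code of all the answers. The answer for a key is its value, or the statement that it is absent.
\end{theorem}

The idea is to store the tables as $p$ polynomials $F_1,\ldots,F_p$ over a finite field, each packed into one bias. To find $F_1(z_1),\ldots,F_p(z_p)$, the network forms
\[
S(X)=\sum_{a=1}^pF_a(X)\prod_{b\ne a}(X-z_b).
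\]
It does so without reading any digit of the $F_a$, because multiplying a long number by a short one only requires the digits of the short one. It then extracts the digits of $S$, once, and these determine all $p$ values.

\section{Non-asymptotic size bounds}\label{bounds}
Combining the three components gives the upper bound.

\begin{theorem}[Upper bound]\label{upper}
Suppose that Assumption \ref{A1} or \ref{A2} holds. For every $\eta>0$, there is a ReLU network of size
\[
\tO\big(\kappa d+\kappa n^\gamma+\sqrt{\kappa n}\big)
\]
that memorizes the data with error $\eta$. The bound does not depend on $\eta$. If $\tO(\kappa)$ threshold units are allowed, a network of this size memorizes the data uniformly.
\end{theorem}

\begin{theorem}[Lower bound]\label{lower}
Let $0<\rho<1$. Suppose that every two-class data set with pairwise distances at least $2$ can be memorized with arbitrarily small error by networks of size at most $\cS$, with threshold units allowed. Then
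\[
\cS\ge c\big(\kappa d+\sqrt{\kappa n/\Lambda}\big)
\]
for an absolute constant $c>0$.
\end{theorem}

Since $\kappa n^{1/3}=(\kappa^2)^{1/3}(\sqrt{\kappa n})^{2/3}\le2\kappa d+\sqrt{\kappa n}$, the two bounds match whenever we can take $\gamma=1/3$.

\begin{corollary}[Optimal size]\label{sharp}
Under Assumption \ref{A1}, or under Assumption \ref{A2} with $\rho_0<\sqrt{2/3}$, the least size that suffices to memorize every data set with arbitrarily small error is
\[
\kappa d+\sqrt{\kappa n}
\]
up to a factor $C\Lambda^C$. The same is true for uniform memorization with threshold units allowed.
\end{corollary}

No relation between $n$ and $d$ is needed. The first term is the cost of a first layer with $\kappa$ neurons. The second is the square root of the number of bits to be stored, which is about $\kappa$ for each point.

\section{Removing the exceptional region}\label{uniform}
A ReLU network is continuous, so it cannot discretize every input. This is the only source of error in Theorem \ref{upper}. We remove it by taking a median over shifted grids, separately for each projection.

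\begin{theorem}[Uniform upper bound]\label{upper2}
Suppose that Assumption \ref{A1} or \ref{A2} holds. There is a ReLU network of width $\tO(\kappa)$, depth $\tO(\sqrt n)$ and size
\[
\tO\big(\kappa d+\kappa^2\sqrt n\big)
\]
that memorizes the data uniformly. There is also one with $\tO(d+(1+\rho^2d)\sqrt n)$ nonzero parameters.
\end{theorem}

The prefactor of $\sqrt n$ is larger than in Corollary \ref{sharp}. Some increase is necessary, for a topological reason.

\begin{theorem}[Uniform lower bound]\label{lower2}
Let $0<\rho<1$. If every two-class data set with pairwise distances at least $2$ can be memorized uniformly by a ReLU network of size at most $\cS$, then
\[
\cS\ge c\,\kappa\big(d+\sqrt{n/\Lambda}\big)
\]
for an absolute constant $c>0$.
\end{theorem}

These two bounds always have the same order in $n$. They match in all parameters, up to logarithmic factors, when $\kappa=\tO(1)$ or $d\ge\kappa\sqrt n$. In particular, radii of order $1/\sqrt d$ cost no more than exact interpolation. Theorem \ref{lower2} also separates the two notions of memorization. For $\rho=1/2$ and $d=n^{1/3}$, size about $n^{2/3}$ suffices for every positive error, whereas zero error requires size about $n^{5/6}$ or more.

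\section{Related works}\label{related}
In this section we compare our bounds with earlier ones and record the sources of the tools.

\subsection{Size bounds}
Apart from an additive term $d$, Kim, Moon and Yun (2025, Theorem 4.2 of the arXiv version) obtain size $\tO(nd^{1/4}\rho^{1/2})$ with error $\eta$ for $1/(5n\sqrt d)<\rho\le1/(5\sqrt d)$. Theorem \ref{upper2} gives $\tO(\sqrt n)$ with no error in this range. For larger $\rho$ they obtain $\tO(nd^2\rho^4)$, which covers all $\rho<1$ with only the classes separated. Their lower bound is of order $\kappa d+\min\{(1-\rho^2)^{-1/2},\sqrt d\}\sqrt n$. The term $\kappa d$ in Theorem \ref{lower} is theirs, and we only adapt its proof to a positive error. For $\rho=1/2$ and $d\le n$, the comparison is as follows, with logarithmic factors omitted.
\begin{center}
\begin{tabular}{lll}
\toprule
&Lower bound&Upper bound\\
\midrule
Kim, Moon and Yun (2025)&$d^2+\sqrt n$&$d^2n$\\
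This paper, arbitrarily small error&$d^2+\sqrt{dn}$&$d^2+\sqrt{dn}$\\
This paper, zero error&$d^2+d\sqrt n$&$d^2\sqrt n$\\
\bottomrule
\end{tabular}
\end{center}
Li et al.\ (2022) and Yu, Gao and Zhang (2024) use about $nd$ nonzero parameters, and Theorem \ref{upper2} reduces this to $d\sqrt n$. The lower bound $\sqrt{nd}$ was previously available for $\rho\ge\sqrt{1-1/d}$. Our results extend it, up to a logarithmic factor, to every fixed radius. They also show that it is attained, in the sense of Corollary \ref{sharp}, when $d\le n^{1/3}$.

\subsection{Network constructions}
The scheme of Jiao et al.\ (2023) builds on Shen, Yang and Zhang (2020) and Lu et al.\ (2021), and bit extraction goes back to Bartlett, Maiorov and Meir (1998). The median of linearly many shifted grids is from Siegel (2023a), and the simulation of machines is from Siegelmann and Sontag (1995). A single random projection was used for robust memorization by Egosi, Yehudai and Shamir (2025) and Kim, Moon and Yun (2025). Our projections are randomized Hadamard transforms (Ailon and Chazelle, 2009; Cherapanamjeri and Nelson, 2022), and we weight their votes as in the decoding method of Forney (1966). Theorem \ref{lookup} is in the spirit of mass production for Boolean circuits (Uhlig, 1974) and of batch codes (Ishai et al., 2004). Its recursion is that of fast interpolation (Borodin and Moenck, 1974). We are not aware of an earlier result of this kind for bit extraction.

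\subsection{Search and counting arguments}
Near neighbor search with near-linear space is well studied (Panigrahy, 2006; Andoni et al., 2017), and we claim no improvement of its exponents. Lemma \ref{search} supplies the form needed here, with nonadaptive queries, logarithmic overhead in space and success on every grid point. Its proof uses the Poisson construction of Li and El Gamal (2018) and Li and Anantharam (2021), and a recentering step in the spirit of Andoni and Razenshteyn (2015). It bounds a posterior variance by an entropy, as is done in stochastic localization (El Alaoui and Montanari, 2022). The lower bounds combine counting with concentration of measure, as in Bubeck and Sellke (2021), but place no restriction on the weights.

\section{Conclusions}\label{concl}
We have shown that a fixed robustness radius preserves the square-root order of memorization, and we have determined the prefactor when an arbitrarily small error is allowed.

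Several questions remain. For pure ReLU networks with zero error, our bounds can differ by a factor $\kappa$, and we do not know whether $\sqrt{nd}$ nonzero parameters suffice. If only the classes are separated, our upper bounds stop at $\rho=1/2$. If all points are separated, the prefactor is not determined for all $n$ and $d$ when $\rho\ge\sqrt{2/3}$. We have not treated other norms. Finally, like all constructions based on bit extraction, ours uses weights of very high precision, and it says nothing about training.

\appendix
\section{Proofs}
The results are proved in the order in which they were stated. The published facts that we use are collected in Appendix \ref{support}.

\subsection{Proof of Lemma \ref{proj}}
Let $d_0=\min\{n,d\}$, and let $V$ be a $d_0\times d$ matrix with orthonormal rows whose span contains the data. Put $g=\lfloor\rho_0^2/\rho^2\rfloor$, and let $K\ge1$ be the least power of two with $K\ge d_0/g$. Then $K\le16\kappa$. Choose a map $a:\{1,\ldots,d_0\}\to\{1,\ldots,K\}$ that takes no value more than $g$ times.

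Let $H$ be the $K\times K$ Walsh--Hadamard matrix with entries $\pm1$, and let $s_{jl}$ be independent random signs. Define the $m\times d_0$ matrix $A_k=(m^{-1/2}H_{k,a(l)}s_{jl})_{j,l}$, and put $B_k=(1+3\eps)A_kV$. Since $H^\top H=KI$,
\[
\frac1K\sum_k\|A_kv\|^2=\frac1m\sum_{j=1}^m\sum_{b=1}^K\Big(\sum_{l:a(l)=b}s_{jl}v_l\Big)^2\le g\|v\|^2 .
\]
Part (a) follows by the Cauchy--Schwarz inequality.

For each $k$, the entries of $\sqrt mA_k$ are independent signs. By Lemma \ref{geom}(a), the probability that $A_kV$ shrinks some difference $x_i-x_j$ below $1-\eps$ times its length is at most $n^2e^{-m\eps^2/12}\le\eps$. Hence, for some choice of signs, this happens for at most $\eps K$ indices. Part (b) follows from $(1+3\eps)(1-\eps)\ge1+\eps$.

For the last assertion take $V=I$ and $d_0=d$. The inner sums in the display need $md$ nonzero entries, and $m$ fast Walsh--Hadamard transforms need $O(mK\log2K)$ more. \qed

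\subsection{Proof of Lemma \ref{search}}
If $n$ is below a constant, we use the keys $1,\ldots,n$ and list them all. So let $n$ be large. Say that a table \emph{serves} $q$ if it provides the index required in (b). Points with $r=0$ are served by a table whose keys are the $u_i$. Otherwise $r$ takes at most $m^2$ values, since $m^2r^2$ is an integer.

Let $Q\subset\Gamma$ be a nonempty set of points with the same $r\in(0,r_0]$. It suffices to construct one table that serves a fraction $c$ of $Q$. Indeed, removing the served points and repeating $O(\log|\Gamma|)$ times exhausts each value of $r$. Let $q$ be uniform on $Q$, and let $I=I(q)$ be the index of a nearest $u_i$.

\medskip\noindent\textbf{Step 1:} Recovery from a noisy observation.\\
Given centers $z_i\in\B(u_i,r)$ and $t>0$, let $Z$ be $z_I$ plus independent $N(0,t^{-1}I_m)$ noise. Draw $J$ from the conditional law of $I$ given $Z$, using fresh randomness. Put $\mu=\E(z_I\mid Z)$. By Lemma \ref{mmse},
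\begin{equation}\label{M}
M:=\E\|z_I-\mu\|^2\le2t^{-1}\log n .
\end{equation}
We claim that, after replacing $Q$ by a constant fraction of itself, we can choose the centers and $t$ so that
\begin{equation}\label{claim}
P\big(t\|q-z_I\|^2\le2\gamma'\log n,\ \|q-u_J\|\le\tau r\big)\ge c_1
\end{equation}
for constants $\gamma'<\gamma$ and $c_1>0$.

Under Assumption \ref{A2}, take $z_i=u_i$, $\gamma'\in(r_0^2/2,\gamma)$ and $t=2\gamma'r^{-2}\log n$. Then
\[
4P(J\ne I)\le\E\|u_I-u_J\|^2=2M\le2r^2/\gamma',
\]
so (\ref{claim}) holds with $c_1=1-r_0^2/(2\gamma')$.

Under Assumption \ref{A1}, take $z_i=\E(q\mid I=i)$, or $z_i=u_i$ if $P(I=i)=0$. Put $a^2=\E\|q-z_I\|^2$ and $b^2=\E\|z_I-u_I\|^2$, so that $a^2+b^2=r^2$. Let $\beta\in(0,0.01]$ be a constant. If the points with $\|q-z_I\|^2\le a^2-\beta^2r^2$ form a fraction at least $\beta^2$ of $Q$, replace $Q$ by this subset and recompute the centers. Each replacement lowers $a^2$ by at least $\beta^2r^2$, so there are at most $\beta^{-2}$ of them. At the end,
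\[
\E(\|q-z_I\|^2-a^2)_+=\E(a^2-\|q-z_I\|^2)_+\le2\beta^2r^2,
\]
and hence $P(\|q-z_I\|^2>a^2+\beta r^2)\le2\beta$.

Take $t=2\gamma'(a^2+\beta r^2)^{-1}\log n$, so that $M\le(a^2+\beta r^2)/\gamma'$ by (\ref{M}). The vector $q-z_I$ has mean zero given $(I,Z,J)$, the vector $z_I-\mu$ has mean zero given $(Z,J)$, and $(Z,J)$ has the law of $(Z,I)$. Therefore
\[
\E\|q-u_J\|^2=a^2+M+\E\|\mu-u_I\|^2\le a^2+M+(\sqrt M+b)^2 .
\]
For $\beta=0$ and $\gamma'=1/3$, our bound on the right side equals
\[
7a^2+2\sqrt3\,ab+b^2\le(4+2\sqrt3)(a^2+b^2)<7.47r^2 .
\]
By continuity and homogeneity, there are absolute constants $\beta\in(0,0.01]$ and $\gamma'<1/3$ for which it is at most $7.5r^2$. Markov's inequality gives $P(\|q-u_J\|>2.8r)<0.96$. Thus (\ref{claim}) holds with $c_1=0.02$.

\medskip\noindent\textbf{Step 2:} Discretization of the noise.\\
Take a Poisson process of unit intensity on $\R^k\times(0,\infty)$, with points $(\xi,s)$. For $v\in\R^k$, let $\varphi_v$ be the density of $N(v,t^{-1}I_k)$, and order the points by increasing score $s/\varphi_v(\xi)$. We call this the $v$-order. By the mapping theorem, the pairs $(\xi,s/\varphi_v(\xi))$ form a Poisson process with intensity $\varphi_v(\xi)$. So the first point $(\xi,s)$ has $\xi\sim\varphi_v$, and its score is standard exponential and independent of $\xi$.

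Let $N$ be the rank of this point in the $v'$-order. Given the first point, the others form a Poisson process on a subregion, and the set where the $v'$-score is below $\lambda$ has measure $\lambda$. Hence, with $\alpha=\sqrt t\|v-v'\|$,
\[
\E(N\mid\xi)\le1+\varphi_v(\xi)/\varphi_{v'}(\xi)=1+e^{\alpha^2/2+\alpha G},\qquad G\sim N(0,1).
\]
By Jensen's inequality,
\begin{equation}\label{rank}
\E(\log N-\alpha^2/2)_+\le\E\log(1+Ne^{-\alpha^2/2})\le\E\log(2+e^{\alpha G})\le2+\alpha .
\end{equation}

\medskip\noindent\textbf{Step 3:} Construction of the table.\\
Let $\theta$ be uniform on $[0,m)^m$. For $z\in\R^m$, define its corner $\pi(z)=m\lfloor(z-\theta)/m\rfloor$ coordinatewise, and its offset $z-\pi(z)\in[0,2m)^m$. Split the coordinates into $h=\lceil\sqrt{\log n}\rceil$ groups of size $O(\sqrt{\log n})$, and take an independent Poisson process for each group. The offset of $z$ then defines an order in each group.

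The key of $i$ consists of $\pi(z_i)$ and the names of the first points in the $h$ orders defined by $z_i$. If these points have positions $\xi_1,\ldots,\xi_h$, then $Z_i=\pi(z_i)+(\xi_1,\ldots,\xi_h)$ has law $N(z_i,t^{-1}I_m)$ and is determined by the key. The value of the key is drawn from the law of $I$ given $Z=Z_i$. We use one uniform random variable for all these draws, so that equal keys receive equal values. Then $q$ and the value stored under the key of $I$ have the joint law of $(q,J)$ in Step 1.

Fix $\gamma''\in(\gamma',\gamma)$ and put $L=n^{\gamma''}$. The list of $q$ consists of all keys with corner $\pi(q)$ whose $h$ points have ranks $N_1,\ldots,N_h$, in the orders defined by $q$, with $\prod_lN_l\le L$. Its length is at most $L(1+\log L)^h=n^{\gamma''+o(1)}$.

Fix $q$ with $t\|q-z_I\|^2\le2\gamma'\log n$. The corners of $q$ and $z_I$ differ with probability at most $\|q-z_I\|_1/m\le2/\sqrt m$. If they agree, apply (\ref{rank}) in each group, with $\sum_l\alpha_l^2\le2\gamma'\log n$. The ranks of the points in the key of $I$ satisfy
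\[
\E\Big(\sum_l\log N_l-\gamma'\log n\Big)_+\le2h+\sqrt{2\gamma'h\log n}=o(\log n).
\]
So the key of $I$ is listed with probability $1-o(1)$, uniformly in such $q$. By (\ref{claim}), some realization of the table serves a fraction $c_1/2$ of $Q$. Fix this realization.

It remains to check (a). Each group of the offset of a grid point takes at most $(2m^2)^{O(\sqrt{\log n})}=n^{o(1)}$ values. For each group and each such value, the advice contains the names of the first $\lfloor L\rfloor$ points in the corresponding order. It also contains $\theta$ rounded up to the grid, which determines $\pi$ on $\Gamma$. Only the points in these lists or in the $n$ keys need names, so a name has $O(\log n)$ bits. The machine finds the $h$ relevant lists in one scan. It then builds the keys group by group, extending each partial key with rank product $N$ by the first $\lfloor L/N\rfloor$ names of the next list. This takes time $\tO(n^{\gamma''+o(1)})=\tO(n^\gamma)$. \qed

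\subsection{Proof of Theorem \ref{lookup}}
\noindent\textbf{Step 1:} Evaluation of many polynomials.\\
Let $p\ge2$ be a power of two, let $\ell$ be a prime, and fix $F_1,\ldots,F_p\in\F_\ell[X]$ of degree at most $D\ge1$. We construct a network of width $O(\log p)$ and depth $(p+D)\log^{O(1)}(pD\ell)$ that maps the code of distinct $z_1,\ldots,z_p\in\F_\ell$ to the code of $F_1(z_1),\ldots,F_p(z_p)$.

For a dyadic interval $I\subset\{1,\ldots,p\}$, let $Q_I=\prod_{a\in I}(X-z_a)\in\F_\ell[X]$. Regard $Q_I$ and $F_a$ as integer polynomials with coefficients in $\{0,\ldots,\ell-1\}$. Define integer polynomials, without any reduction modulo $\ell$, by
\begin{equation}\label{rec}
S_{\{a\}}=F_a,\qquad S_{I\cup J}=S_IQ_J+S_JQ_I,
\end{equation}
where $I$ and $J$ are the two halves of a dyadic interval. Write $S$ and $Q$ for the polynomials of the full interval. By induction, $S\equiv\sum_aF_a\prod_{b\ne a}(X-z_b)$ modulo $\ell$. Hence
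\begin{equation}\label{eval}
F_a(z_a)=S(z_a)/Q'(z_a)\quad\text{in }\F_\ell,
\end{equation}
where $Q'(z_a)\ne0$ because the $z_a$ are distinct. Each $S_I$ has degree less than $D+p$ and nonnegative coefficients with sum at most $(D+1)\ell(2p\ell)^{\log_2p}$. Choose an integer $\lambda=O(\log^2(pD\ell))$ such that $2^\lambda$ exceeds this number.

First, a machine computes all the $Q_I$ by Lemma \ref{fast}. It writes the binary digits of the integers $Q_I(2^\lambda)$, with $\lambda(|I|+1)$ digits each, in the order in which they are used below.

Second, the network evaluates (\ref{rec}) at $X=2^\lambda$ in depth-first order. Each pending integer $S_I(2^\lambda)$ occupies one neuron, and $O(\log p)$ of them are pending at any time. At a leaf, $F_a(2^\lambda)$ is a bias. To multiply $x=S_I(2^\lambda)$ by $Q_J(2^\lambda)$, start with $u=0$, read the digits $b$ of the second factor from the most significant one, and update
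\[
u\leftarrow2u+bx,\qquad bx=\sigma\big(x-2^{\lambda(D+p)}(1-b)\big).
\]
Reading a digit takes $O(1)$ layers, as in Lemma \ref{tm}. So the product takes $O(\lambda|J|)$ layers, however long $x$ is. The whole recursion takes $O(\lambda p\log p)$ layers, on a schedule that does not depend on the input.

Third, $2^{-\lambda(D+p)}S(2^\lambda)$ is the code of the list of coefficients of $S$. A machine reduces them modulo $\ell$ and evaluates (\ref{eval}) for all $a$ by Lemma \ref{fast}.

\medskip\noindent\textbf{Step 2:} Distribution of the keys.\\
Let $p_0=\lceil t+\sqrt{n/K}\rceil$, and let $p$ be the least power of two with $p\ge Kp_0$. Prefix each key by the number of its table, so that keys are integers below $K2^w$. Choose a prime $\ell$ with $K2^w+p<\ell\le2(K2^w+p)$.

Let $h(z)$ be the value at $z$ of a uniformly random polynomial of degree less than $v$ over $\F_\ell$, reduced modulo $p_0$. The values of $h$ are $v$-wise independent, and each residue has probability at most $2/p_0$. So, on a given set of at most $p_0$ keys, some residue occurs $v$ times with probability at most $p_02^v/v!$. Apply this to every admissible list, and to the parts of a partition of each table into $\lceil n/p_0\rceil$ sets of at most $p_0$ keys. There are at most $K(2^w+n)$ such sets. Hence, for some $v=O(\omega)$, we can fix $h$ so that every residue occurs fewer than $v$ times on each of them.

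Group the keys into $Kp_0$ buckets according to their table and the value of $h$, and add empty buckets until there are $p$. Each bucket holds at most $D=v\lceil n/p_0\rceil$ entries. For bucket $a$, let $F_a$ interpolate the values at its keys, and let $G_a$ be the monic polynomial whose roots are these keys. A key $z$ assigned to bucket $a$ is present exactly when $G_a(z)=0$, and its value is then $F_a(z)$.

Given admissible lists, a machine removes repetitions and sorts the keys by bucket. It divides them into $v$ rounds with at most one key per bucket, using $K2^w+a$ as a dummy key for bucket $a$. In each round the $p$ keys are distinct, and we apply Step 1 to $(F_a)$ and to $(G_a)$. A final sort restores the original order. Since $p+D=O(\omega(Kt+\sqrt{Kn}))$ and $\log(pD\ell)=O(\omega)$, the theorem follows. \qed

\subsection{Proof of Theorem \ref{upper}}
It suffices to treat labels $\pm1$. For general labels we place one network for each binary digit side by side, which multiplies the width of each layer by $O(\log n)$.

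\medskip\noindent\textbf{Step 1:} Votes.\\
Take the matrices of Lemma \ref{proj}, and call $k$ good if it satisfies (b). For good $k$, let $u_{ki}\in\Gamma$ be a grid point nearest to $B_kx_i$. If $\|x_i-x_j\|\ge2$, then $\|u_{ki}-u_{kj}\|\ge2(1+\eps)-2\eps=2$. Apply Lemma \ref{search} to these points, and store the pair $(u_{kj},y_j)$ in place of the index $j$.

For $q\in\Gamma$, let $u_{kj}$ be the nearest of the points retrieved for $q$, and put
\[
v_k(q)=y_j\,(2-r_0-\|q-u_{kj}\|)_+ .
\]
Put $v_k(q)=0$ if nothing is retrieved. We claim that
\begin{equation}\label{vote}
y_iv_k(q)\ge r_0-\|q-u_{ki}\|\quad\text{for all }i\text{ and all }q\in\Gamma .
\end{equation}
Let $s=\|q-u_{ki}\|$. If $s\le r_0$, then $\|q-u_{kj}\|\le\tau s$. By (\ref{r0}) we get $\|u_{ki}-u_{kj}\|<2$, so $y_j=y_i$, and
\[
y_iv_k(q)\ge2-r_0-\tau s\ge\tau(r_0-s)\ge r_0-s .
\]
If $s>r_0$, only the case $y_j\ne y_i$ needs checking. Then $\|q-u_{kj}\|\ge2-s$, so $|v_k(q)|\le s-r_0$. This proves (\ref{vote}).

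Now let $x\in\B(x_i,\rho)$. If $q_k\in\Gamma$ is within $\eps$ of $B_kx$ and $\hat v_k$ is within $\eps$ of $v_k(q_k)$, then
\begin{equation}\label{vote2}
y_i\hat v_k\ge r_0-3\eps-\|B_k(x-x_i)\| .
\end{equation}
For the at most $\eps K$ indices that are not good, put $\hat v_k=0$. This violates (\ref{vote2}) by less than $1$. By Lemma \ref{proj}(a), the mean $\bar v$ of the $\hat v_k$ satisfies
\[
y_i\bar v\ge r_0-4\eps-(1+3\eps)\rho_0\ge\eps .
\]
Therefore $\sigma(\bar v/\eps+1)-\sigma(\bar v/\eps-1)-1=y_i$.

\medskip\noindent\textbf{Step 2:} Discretization.\\
For each coordinate $z$ of each $B_kx$, we compute $\lfloor mz\rfloor$ by binary search, using $O(\Lambda)$ comparisons of $mz$ with integers. The numbers $\lfloor mz\rfloor/m$ are the coordinates of the $q_k$, and one affine map packs them into a single code. With threshold units the comparisons are exact. Otherwise we replace $1\{t\ge0\}$ by $\sigma(t/\delta+1)-\sigma(t/\delta)$. The result is still exact unless some $mz$ lies less than $\delta$ below an integer. The rows of the $B_k$ are nonzero, so the relative volume of these exceptions in each ball is at most $\eta$ for small $\delta$.

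\medskip\noindent\textbf{Step 3:} Size.\\
The projections and the discretization use $O(\Lambda)$ layers of width $O(Km)$. Since $K\le16\kappa\le32d$, they have size $\tO(\kappa d)$. The rest of the network has width $\tO(1)$. It computes the lists of keys in depth $\tO(Kn^\gamma)$ by Lemmas \ref{search} and \ref{tm}. It then applies Theorem \ref{lookup} to all $\tO(K)$ tables together, with $t=O(n^\gamma)$ and $w=\tO(1)$. The admissible lists are those generated by the points of $\Gamma$. This takes depth $\tO(Kn^\gamma+\sqrt{Kn})$. Finally, a machine computes $\bar v$ in time $\tO(Kn^\gamma)$. \qed

\subsection{Proof of Theorem \ref{lower}}
Let $e_1,\ldots,e_d$ be the standard basis. The data sets below are padded to $n$ points with points $-2je_1$, $j\ge1$.

\medskip\noindent\textbf{Step 1:} The first layer.\\
Let $k=\min\{n-1,d\}$. Give the origin the label $-1$ and the points $2e_1,\ldots,2e_k$ the label $1$. Let $\Pi$ be the orthogonal projection onto the row space of the first weight matrix, so that $\sum_j\|\Pi e_j\|^2\le p_1$. If $p_1\le\rho^2k/16$, then $\|2\Pi e_j\|\le\rho/2$ for some $j\le k$. The network is invariant under translation by $2e_j-2\Pi e_j$, which maps $\B(0,\rho/2)$ into $\B(2e_j,\rho)$. So its error is at least $2^{-d-1}$. For smaller errors we thus have $p_1\ge\max\{1,\rho^2k/16\}$, which gives $\cS\ge d$ and $\cS\ge c\kappa d$.

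\medskip\noindent\textbf{Step 2:} Reduction to finitely many points.\\
Let $T\subset\R^d$ be finite. Call $\chi:T\to\{\pm1\}$ \emph{compatible} with a data set if $\chi(z)=y_i$ whenever $\|z-x_i\|\le\rho/2$. We claim that some family of at most
\begin{equation}\label{count}
\exp\big(C\cS(\cS+\log|T|)\big)
\end{equation}
labelings contains a compatible one for every data set. Only finitely many systems of requirements on $\chi$ occur. For each, choose one data set and a network $f$ with error $\eta$. If $\zeta$ is uniform on $\B(0,\rho/2)$, each requirement $f(z+\zeta)=y_i$ fails with probability at most $2^d\eta$. For small $\eta$, one $\zeta$ meets all the requirements. The claim follows from Lemma \ref{warren}(b) applied to $T+\zeta$.

Taking $T=\{2ie_1:1\le i\le n\}$ as the data points, with arbitrary labels, gives $n\le C\Lambda\cS^2$. This completes the proof if $\rho^2d<64$.

\medskip\noindent\textbf{Step 3:} Concentration of measure.\\
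Let $\rho^2d\ge64$. Put $n'=\lfloor n/2\rfloor$ and $a_l=(4l-3)e_1$. For unit vectors $v_1,\ldots,v_{n'}$, consider the data set
\begin{equation}\label{hard}
(a_l+v_l,\,1),\quad(a_l-v_l,\,-1),\qquad l=1,\ldots,n'.
\end{equation}
Let $G$ be a $\rho/4$-net of the unit sphere with $|G|\le(9/\rho)^d$, and let $T=\bigcup_l(a_l+G)$. Then $\log|T|\le Cd\Lambda\le C\cS\Lambda$.

Fix $\chi$ and $l$. Let $E_\pm$ be the set of unit vectors within $\rho/4$ of some $g\in G$ with $\chi(a_l+g)=\pm1$. One of these two sets has measure at least $1/2$. Compatibility forces $v_l$ to be farther than $\rho/4$ from $E_-$, and $-v_l$ to be farther than $\rho/4$ from $E_+$. By Lemma \ref{geom}(b), this confines $v_l$ to a set of measure at most $2e^{-\rho^2d/32}\le e^{-\rho^2d/64}$.

So, for independent uniform $v_l$, a fixed $\chi$ is compatible with probability at most $e^{-\rho^2dn'/64}$. Comparing with (\ref{count}) gives $\rho^2dn\le C\Lambda\cS^2$. Together with Step 2, this yields $\kappa n\le C\Lambda\cS^2$. \qed

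\subsection{Proof of Theorem \ref{upper2}}
We keep Step 1 of the proof of Theorem \ref{upper}. For each good $k$ and each $\theta\in\{j/(2m+1):0\le j\le2m\}$, we build a separate subnetwork. It rounds each coordinate $z$ of $B_kx$ to $\lfloor mz+\theta\rfloor/m$, using $\delta=1/(2m+2)$, and computes the vote of the resulting grid point to accuracy $\eps$. Only $\tO(1)$ tables are involved. By Theorem \ref{lookup}, the subnetwork has width $\tO(1)$ and depth $\tO(n^\gamma+\sqrt n)=\tO(\sqrt n)$.

For each coordinate $z$, at most one shift $\theta$ puts $mz+\theta$ less than $\delta$ below an integer. So for every $x\in\B(x_i,\rho)$, at least $m+1$ of the $2m+1$ subnetworks round all coordinates correctly, and their outputs satisfy (\ref{vote2}). The median of the $2m+1$ outputs therefore satisfies (\ref{vote2}) as well. We take it as $\hat v_k$. It is computed exactly by a sorting network of width and depth $O(m)$, since $\max\{a,b\}=a+\sigma(b-a)$. The output is then $y_i$ on all of $\B(x_i,\rho)$.

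The network has width $\tO(K)$ and depth $\tO(\sqrt n)$, which gives the size bound. The subnetworks are not connected to each other, so together they have $\tO(K\sqrt n)$ nonzero parameters. The last assertion of Lemma \ref{proj} gives the second bound. \qed

\subsection{Proof of Theorem \ref{lower2}}
Put $w=\lfloor\rho^2d/200\rfloor$. By Theorem \ref{lower} we have $\cS\ge c\kappa d$, and we may assume that $w\ge3$. Then $w\ge c\kappa$. We may also assume that $\cS\le2dn$, so that $\log\cS\le C\Lambda$. We use the data sets (\ref{hard}).

\medskip\noindent\textbf{Step 1:} The first narrow layer.\\
Given a network $f$ of size at most $\cS$, consider its first layer with at most $w$ neurons. Such a layer exists, because the output layer has one neuron. Let $F$ map the input to the pre-activations of this layer. Then $F$ is continuous, and $F(x)=F(x')$ implies $f(x)=f(x')$. Every neuron used by $F$ has more than $w$ incoming weights, so $F$ has at most $\cS/w$ neurons.

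Cover the unit sphere by a fixed family of at most $(Cd)^d$ closed cubes of diameter $\rho/4$. Define the \emph{type} of $f$ as the set of triples $(l,Q,Q')$, with $Q$ and $Q'$ in this family, such that $F(a_l+Q)$ meets $F(a_l+Q')$.

\medskip\noindent\textbf{Step 2:} The number of types.\\
Fix one of the $e^{O(\cS)}$ architectures, a triple $(l,Q,Q')$, and one of the at most $4^{\cS/w}$ pairs of activation patterns of $F$. Consider the conditions that $x\in a_l+Q$ and $x'\in a_l+Q'$ follow these patterns and that $F(x)=F(x')$. They form a system of $O(\cS)$ weak linear inequalities in $2d$ unknowns. Its coefficients are polynomials of degree at most $\cS$ in the network parameters.

By Farkas' lemma and Cramer's rule, the solvability of the system is determined by the signs of the minors of its augmented matrix. There are $e^{O(d\Lambda)}$ minors, each of degree at most $(2d+1)\cS$. Applying Lemma \ref{warren}(a) to the minors of all these systems bounds the number of types by
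\begin{equation}\label{types}
\exp\big(C\cS(\cS/w+d\Lambda)\big).
\end{equation}

\medskip\noindent\textbf{Step 3:} Each type memorizes few data sets.\\
Fix a type, one network of this type, and $l$. Apply Lemma \ref{geom}(c) to $v\mapsto F(a_l+v)$, regarded as a map from the sphere to $\R^w$. It gives a fiber $Z$ such that, for a uniform unit vector $v$,
\[
P\big(\operatorname{dist}(v,Z)>\rho/4\big)\le P\big(\|\Pi v\|>\sin(\rho/4)\big)\le P\big(\|\Pi v\|>\rho/5\big),
\]
where $\Pi$ projects onto $w$ coordinates. Since $\E\|\Pi v\|^2\le\rho^2/200$, the set $\{\|\Pi v\|\le\rho/10\}$ has measure at least $1/2$. By Lemma \ref{geom}(b), the last probability is at most $2e^{-w}$.

Suppose that both $v_l$ and $-v_l$ are within $\rho/4$ of $Z$. Then the type contains a triple $(l,Q,Q')$ with $Q\subset\B(v_l,\rho/2)$ and $Q'\subset\B(-v_l,\rho/2)$. In this case no network of this type memorizes (\ref{hard}) uniformly. So, for independent uniform $v_l$, the probability that some network of this type succeeds is at most $(4e^{-w})^{n'}\le e^{-wn'/2}$.

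Comparing with (\ref{types}), and using $w\ge c\kappa$ and $d\le C\cS/\kappa$, we obtain $\kappa n\le C\Lambda\cS^2/\kappa$. \qed

\section{Supporting lemmas}\label{support}
This appendix states the known results on which the proofs rely.

\begin{lemma}[After Siegelmann and Sontag, 1995]\label{tm}
Suppose that the input length, advice length and running time of a machine are at most $T$. Then a ReLU network of constant width and depth $O(T)$ maps the codes of its inputs exactly to the codes of its outputs.
\end{lemma}
\begin{proof}
We may use the alphabet $\{0,1\}$ with blank symbol $0$, and let the machine idle after halting. Store each half of each tape as a code $z$, which is always a multiple of $2^{-2T}$. Its first digit is
\[
b=\sigma\big(2^{2T}(z-\tfrac12)+1\big)-\sigma\big(2^{2T}(z-\tfrac12)\big).
\]
Removing this digit gives $2z-b$, and prepending a digit $b$ gives $(z+b)/2$. The finite control is a Boolean circuit of constant size, and it selects among these updates through $bz=\sigma(z+b-1)$. The code of the advice is a bias.
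\end{proof}

\begin{lemma}[Sch\"onhage and Strassen, 1971; Borodin and Moenck, 1974]\label{fast}
Let $\ell$ be prime, $p$ a power of two, $z_1,\ldots,z_p\in\F_\ell$, and $F\in\F_\ell[X]$ of degree at most $D$. A machine can compute the products $\prod_{a\in I}(X-z_a)$ for all dyadic intervals $I$, and the values $F(z_1),\ldots,F(z_p)$, in time $(p+D)\log^{O(1)}(pD\ell)$.
\end{lemma}

\begin{lemma}[Guo, Shamai and Verd\'u, 2005]\label{mmse}
Let $X\in\R^m$ take at most $n$ values, let $Z_t$ be $X$ plus independent $N(0,t^{-1}I_m)$ noise, and let $M(t)=\E\|X-\E(X\mid Z_t)\|^2$. Then $M$ is nonincreasing, and the mutual information of $X$ and $Z_t$ equals $\frac12\int_0^tM(s)\,ds$. Consequently $M(t)\le2t^{-1}\log n$.
\end{lemma}

\begin{lemma}\label{geom}
Give the unit sphere of $\R^d$ its uniform probability measure.
\begin{enumerate}[(a)]
\item (Achlioptas, 2003.) If $A$ has $m$ rows and independent uniform entries $\pm m^{-1/2}$, then $P(\|Av\|<(1-\eps)\|v\|)\le e^{-m\eps^2/12}$ for every $v$ and $0<\eps<1$.
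\item (L\'evy; Matou\v sek, 2002, Theorem 14.1.1.) If a subset $E$ of the sphere has measure at least $1/2$, then the points at distance more than $t$ from $E$ have measure at most $2e^{-t^2d/2}$.
\item (Gromov, 2003; Memarian, 2011, Theorem 1.) Let $w\le d-1$. Every continuous map from the sphere to $\R^w$ has a fiber whose geodesic $t$-neighborhood, for every $t>0$, has at least the measure of the geodesic $t$-neighborhood of an equatorial sphere of codimension $w$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Warren's bound; Goldberg and Jerrum, 1995]\label{warren}
\leavevmode
\begin{enumerate}[(a)]
\item A family of $N\ge s$ real polynomials of degree at most $D$ in $s$ variables has at most $(8eDN/s)^s$ sign vectors in $\{-,0,+\}^N$.
\item As $f$ ranges over networks of size at most $\cS$, with threshold units allowed, $1\{f>0\}$ has at most $\exp(C\cS(\cS+\log N))$ restrictions to a given set of $N$ points.
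\end{enumerate}
\end{lemma}
Part (b) follows from (a). There are $e^{O(\cS)}$ architectures. For a fixed point and one of the at most $2^\cS$ activation patterns, every pre-activation is a polynomial of degree at most $\cS$ in the parameters, and the signs of all these polynomials determine the restriction.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt\parsep1pt}
\item Achlioptas, D. (2003). Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. System Sci.} 66.
\item Ailon, N. and Chazelle, B. (2009). The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.} 39.
\item Andoni, A., Laarhoven, T., Razenshteyn, I. and Waingarten, E. (2017). Optimal hashing-based time--space trade-offs for approximate near neighbors. \emph{SODA}.
\item Andoni, A. and Razenshteyn, I. (2015). Optimal data-dependent hashing for approximate near neighbors. \emph{STOC}.
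\item Bartlett, P., Maiorov, V. and Meir, R. (1998). Almost linear VC-dimension bounds for piecewise polynomial networks. \emph{Neural Comput.} 10.
\item Borodin, A. and Moenck, R. (1974). Fast modular transforms. \emph{J. Comput. System Sci.} 8.
\item Bubeck, S. and Sellke, M. (2021). A universal law of robustness via isoperimetry. \emph{NeurIPS}.
\item Cherapanamjeri, Y. and Nelson, J. (2022). Uniform approximations for randomized Hadamard transforms with applications. \emph{STOC}.
\item Egosi, A., Yehudai, G. and Shamir, O. (2025). Logarithmic width suffices for robust memorization. \emph{COLT}.
\item El Alaoui, A. and Montanari, A. (2022). An information-theoretic view of stochastic localization. \emph{IEEE Trans. Inform. Theory} 68.
\item Forney, G. D. (1966). Generalized minimum distance decoding. \emph{IEEE Trans. Inform. Theory} 12.
\item Goldberg, P. and Jerrum, M. (1995). Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Mach. Learn.} 18.
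\item Gromov, M. (2003). Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.} 13.
\item Guo, D., Shamai, S. and Verd\'u, S. (2005). Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51.
\item Ishai, Y., Kushilevitz, E., Ostrovsky, R. and Sahai, A. (2004). Batch codes and their applications. \emph{STOC}.
\item Jiao, Y., Shen, G., Lin, Y. and Huang, J. (2023). Deep nonparametric regression on approximate manifolds: Non-asymptotic error bounds with polynomial prefactors. \emph{Ann. Statist.} 51.
\item Kim, Y., Moon, C. and Yun, C. (2025). The cost of robustness: Tighter bounds on parameter complexity for robust memorization in ReLU nets. \emph{NeurIPS}. arXiv:2510.24643.
\item Li, B., Jin, J., Zhong, H., Hopcroft, J. and Wang, L. (2022). Why robust generalization in deep learning is difficult: Perspective of expressive power. \emph{NeurIPS}.
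\item Li, C. T. and Anantharam, V. (2021). A unified framework for one-shot achievability via the Poisson matching lemma. \emph{IEEE Trans. Inform. Theory} 67.
\item Li, C. T. and El Gamal, A. (2018). Strong functional representation lemma and applications to coding theorems. \emph{IEEE Trans. Inform. Theory} 64.
\item Lu, J., Shen, Z., Yang, H. and Zhang, S. (2021). Deep network approximation for smooth functions. \emph{SIAM J. Math. Anal.} 53.
\item Matou\v sek, J. (2002). \emph{Lectures on Discrete Geometry}. Springer.
\item Memarian, Y. (2011). On Gromov's waist of the sphere theorem. \emph{J. Topol. Anal.} 3.
\item Panigrahy, R. (2006). Entropy based nearest neighbor search in high dimensions. \emph{SODA}.
\item Sch\"onhage, A. and Strassen, V. (1971). Schnelle Multiplikation gro{\ss}er Zahlen. \emph{Computing} 7.
\item Shen, Z., Yang, H. and Zhang, S. (2020). Deep network approximation characterized by number of neurons. \emph{Commun. Comput. Phys.} 28.
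\item Siegel, J. W. (2023a). Optimal approximation rates for deep ReLU neural networks on Sobolev and Besov spaces. \emph{J. Mach. Learn. Res.} 24.
\item Siegel, J. W. (2023b). Sharp lower bounds on interpolation by deep ReLU neural networks at irregularly spaced data. arXiv:2302.00834.
\item Siegelmann, H. and Sontag, E. (1995). On the computational power of neural nets. \emph{J. Comput. System Sci.} 50.
\item Uhlig, D. (1974). On the synthesis of self-correcting schemes from functional elements with a small number of reliable elements. \emph{Math. Notes} 15.
\item Vardi, G., Yehudai, G. and Shamir, O. (2022). On the optimal memorization power of ReLU neural networks. \emph{ICLR}.
\item Yang, X. and Yang, Y. (2026). Memorization capacity of deep ReLU neural networks characterized by width and depth. arXiv:2603.09589.
\item Yu, L., Gao, X.-S. and Zhang, L. (2024). Optimal robust memorization with ReLU neural networks. \emph{ICLR}.
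\end{list}}

\end{document}
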